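\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Exact rate of convergence for the Boltzmann equation without cut-off]{Exact rate of convergence to equilibrium for the homogeneous Boltzmann equation for hard potentials without cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for hard potentials, with an angular singularity of any order $s\in(0,1)$. For $s<1/2$, Tristani bounded the distance to the Maxwellian $\mu$ from above by a decaying exponential. We determine the behavior of each smooth solution: unless it is stationary, $f_t-\mu$ is asymptotic to $e^{-\lambda t}\phi$, where $\phi\ne0$ is an eigenfunction of the linearized operator with eigenvalue $-\lambda$. The solution has an asymptotic expansion to all orders, and each of the infinitely many eigenvalues is the rate of some solution. The main step is an exponential lower bound which requires neither small data nor Gaussian tails. It comes from the positivity of $f$, through an inequality between three weighted norms.
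\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Solutions of the spatially homogeneous Boltzmann equation with long-range hard interactions are known to approach equilibrium at least exponentially fast. Our purpose is to find the exact speed and the limit profile of each solution.

The unknown $f_t(v)\ge0$, $v\in\R^3$, solves
\begin{equation}\label{eq:Bol}
\partial_tf=Q(f,f),\qquad Q(g,h)=\int_{\R^3\times\mathbb S^2}B\,\big[g(v'_*)h(v')-g(v_*)h(v)\big]\,d\sigma\,dv_*,
\end{equation}
where $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$. Let $\theta$ be the angle between $v-v_*$ and $\sigma$. Throughout, $B$ is supported in $\theta\le\pi/2$ and satisfies there
\begin{equation}\label{eq:B}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad \frac{c_b}{\theta^{1+2s}}\le\sin\theta\,b(\cos\theta)\le\frac1{c_b\,\theta^{1+2s}},
\end{equation}
with $c_b>0$, $\gamma\in(0,2]$ and $s\in(0,1)$. The kernels of \cite{Tri} have $\gamma<1$ and $s<1/2$. They include those of the repulsive potentials $r^{-(p-1)}$, $p>5$.

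Mass, momentum and energy are conserved, and we normalize them by
\begin{equation}\label{eq:norm}
\int f_0\,dv=1,\qquad\int f_0\,v\,dv=0,\qquad\int f_0\,|v|^2\,dv=3.
\end{equation}
The equilibrium is then $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We write $H(f|\mu)=\int f\log(f/\mu)$ for the relative entropy and $D(f)$ for the entropy production.

\subsection{Function spaces and notations}
Set $E=|v|^2/2$, and define $E_*,E',E'_*$ likewise. Radial functions are regarded as functions of $E$. For a weight $m$ we put
\[
\|h\|_{L^p(m)}=\|hm\|_{L^p},\qquad\|h\|_m=\|h\|_{L^1(m)},\qquad[h]_{m,\ell}=\sup_v\,m\jv^\ell\big(|h|+|\nabla^2h|\big).
\]
We use $\HH=L^2(\mu^{-1/2})$, $\ZZ=L^1(e^{E/2})$ and the Schwartz space $\Sc$. An estimate in $\Sc$ holds for every seminorm. The notation $X\approx Y$ means $C^{-1}Y\le X\le CY$.

The linearized operator $\LL h=Q(\mu,h)+Q(h,\mu)$ is self-adjoint in $\HH$ with compact resolvent (Subsection~\ref{sub:H}). The distinct eigenvalues of $-\LL$ are denoted by
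\[
0<\lambda_1<\lambda_2<\cdots\to\infty,
\]
so that $\lambda_1$ is the spectral gap. We write $S(t)=e^{t\LL}$, and $\Pi_\lambda$ for the spectral projection of $-\LL$ on $[0,\lambda]$.

\subsection{Main results and known results}
\subsubsection{Convergence to equilibrium}
Let $\alpha_1<\alpha_2<\cdots$ be the finite sums of the numbers $\lambda_1,\lambda_2,\dots$, repetitions being allowed.

\begin{theo}\label{th:main}
Assume \eqref{eq:B}. Let $f$ be a smooth solution (Definition~\ref{def:sol}) whose datum $f_0\ne\mu$ satisfies \eqref{eq:norm}. There are $j\ge1$ and $\phi\in\Sc\cap\HH$, with $\phi\neq0$ and $\LL\phi=-\lambda_j\phi$, such that the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] For every $\lambda<\min(\lambda_{j+1},2\lambda_j)$, we have $f_t=\mu+e^{-\lambda_jt}\phi+O(e^{-\lambda t})$ in $\Sc$. Moreover, for some $C>0$,
\[
\forall\,t\ge0,\qquad C^{-1}e^{-\lambda_jt}\le\|f_t-\mu\|_{L^1}\le C\,e^{-\lambda_jt}.
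\]
\item[(ii)] $e^{2\lambda_jt}H(f_t|\mu)\to\frac12\|\phi\|_\HH^2$.
\item[(iii)] There are polynomials $q_i(t)$ with coefficients in $\Sc$ such that, for every $n$ and every $\lambda<\alpha_{n+1}$,
\[
f_t=\mu+\sum_{i\le n}e^{-\alpha_it}q_i(t)+O(e^{-\lambda t})\quad\text{in }\Sc.
\]
\end{enumerate}
\end{theo}

The hard part is that $\phi\ne0$. It follows from a lower bound which is uniform in the solution.

\begin{theo}\label{th:lower}
Assume \eqref{eq:B} and \eqref{eq:norm}. Let $f$ be a smooth solution and $t_0>0$. Then
\[
\forall\,t\ge t_0,\qquad\tfrac14\|f_t-\mu\|_{L^1}\ge\Big(\tfrac14\|f_{t_0}-\mu\|_{L^1}\Big)^{Ct},
\]
where $C$ depends only on $B$, $t_0$ and the bounds of $(f_t)_{t\ge t_0/2}$ in $\Sc$.
\end{theo}

In particular the rate in Theorem~\ref{th:main} is at most $C\log(4/\|f_1-\mu\|_{L^1})$. It cannot be bounded independently of the solution, because every eigenvalue occurs.

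\begin{theo}\label{th:real}
Assume \eqref{eq:B}. Let $j\ge1$ and let $\phi$ be an eigenfunction of $-\LL$ for $\lambda_j$. For every small $\delta>0$ there is $f_0\ge0$ satisfying \eqref{eq:norm}, with $f_0-\mu\in C_c^\infty$, whose global classical solution given by \cite{GS} satisfies $e^{\lambda_jt}(f_t-\mu)\to\delta\phi$ in $L^1$.
\end{theo}

Our class of solutions is that of \cite{Tri}.

\begin{defin}\label{def:sol}
Let $f_0\ge0$ have finite mass, energy and entropy. A \emph{smooth solution} is a nonnegative weak solution $f\in C([0,\infty);L^1)$ of \eqref{eq:Bol} with datum $f_0$ such that:
\begin{itemize}
\item mass, momentum and energy are conserved;
\item $H(f_t|\mu)+\int_0^tD(f_{t'})\,dt'\le H(f_0|\mu)$ for all $t\geq0$;
\item $(f_t)_{t\ge t_0}$ is bounded in $\Sc$ for every $t_0>0$.
\end{itemize}
\end{defin}

For the existence of such solutions we refer to \cite{CH} and to the discussion in \cite{Tri}. The last condition is automatic when $\gamma\le1$, $\gamma+2s\le2$ and $\theta^{2+2s}b(\cos\theta)$ has a limit at $\theta=0$. Indeed, moments are created \cite{LM1}, weak solutions with all moments enter $\Sc$ \cite[Theorem~1.1]{AMUXY2}, and the bounds are uniform in time by \cite{IS}. Thus for the potentials $r^{-(p-1)}$, $p>5$, the set of rates of the nonstationary solutions is exactly $\{\lambda_j:j\ge1\}$.

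Let us compare with earlier work. Villani \cite{Vil} obtained convergence faster than any power of $t$ by entropy methods. With cut-off, Mouhot \cite{Mou} proved exponential convergence at the rate of the spectral gap. Tristani \cite[Theorem~1.1]{Tri} removed the cut-off for $s<1/2$, and obtained $\|f_t-\mu\|_{L^1}\le Ce^{-\lambda t}$ for $\lambda$ below both the gap and a constant coming from a moment estimate. Exponential upper bounds with polynomial weights were later proved for the inhomogeneous equation, also for strong singularities \cite{HTT,HJ,AMSY}. None of these results excludes that a solution converges faster than every exponential.

On lower bounds, the closest work is that of Lu and Mouhot \cite{LM2}. For cut-off hard potentials with $\gamma<2$ they proved a bound of the form $c\exp(-Ct^{2/(2-\gamma)})$, and they conjectured an exponential one. Theorem~\ref{th:lower} proves the counterpart of this conjecture without cut-off, where the collision frequency is infinite and the loss term gives no lower bound. For soft potentials, slowly decaying tails produce subexponential lower bounds \cite{CCL,CHJ}. For Maxwell molecules, the equation has a triangular structure which allows small solutions to be expanded explicitly \cite{GLX}. The form of Theorem~\ref{th:main} is modeled on the results of Foias and Saut \cite{FS1,FS2} for the Navier--Stokes equations.

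The constants in Theorem~\ref{th:lower} come from a compactness argument and are not explicit. We do not compute $j$ from the datum, and we do not know whether the expansion determines the solution.

\subsubsection{The linearized equation}
In $\HH$, lower bounds would follow from the Dirichlet quotient method of Agmon and Nirenberg \cite{AN}. But $f_t-\mu$ need not belong to $\HH$, and $\LL$ is far from symmetric in spaces with polynomial weights. We therefore use weights $m_R$, defined in Subsection~\ref{sub:w}, which equal $e^{E/2}$ for $E\le R$ and behave like a fixed power of $E$ at infinity. They depend on a parameter $\eps$ and are attached to a rate $\Lambda_R\approx R^{s+\gamma/2}$. Put
\[
G_\lambda(t)=S(t)(1-\Pi_\lambda)\quad(t\ge0),\qquad G_\lambda(t)=-S(t)\Pi_\lambda\quad(t<0).
\]

\begin{theo}\label{th:lin}
Let $\eps\in(0,1)$ and let $R$ be large. Then $S(t)$ extends to a strongly continuous semigroup on $L^1(m_R)$. For $0\le\lambda\le(1-\eps)\Lambda_R$ and $t\in\R$,
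\[
\|\Pi_\lambda\|_{L^1(m_R)\to\HH}\le R^C,\qquad\|G_\lambda(t)\|_{L^1(m_R)\to L^1(m_R)}\le R^Ce^{-\lambda t}.
\]
\end{theo}

The proof uses the factorization method of \cite{Mou,GMM}, as in \cite{Tri}. The gain of a factor $R^s$ in the rate is related to the Povzner inequalities of Fournier \cite{Fou}.

The nonlinear argument takes $R$ of order $\log(1/\|f_t-\mu\|_{L^1})$ and proves a dichotomy (Proposition~\ref{prop:dich}). Either the solution already obeys an exponential lower bound, or its weighted norm is carried by the region $E<R$. In the second case the Dirichlet quotient of a truncation of $f_t-\mu$ is almost monotone. The dichotomy uses $f-\mu\ge-\mu$ and weights in the spirit of Agmon \cite{Ag}. A relative change $\eta$ of $R$ gains a factor $e^{-c\eta^{3/2}R}$ on the negative part, and this beats second order errors of size $e^{C\eta^2R}$.

\section{The linearized equation}

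\subsection{Notations and a pointwise estimate}
Set $\tau=\sin^2(\theta/2)\in(0,1/2]$ and $\sigma=\cos\theta\,\frac{v-v_*}{|v-v_*|}+\sin\theta\,\omega$, where $\omega$ lies on the unit circle orthogonal to $v-v_*$. Let $\av$ denote the mean over $\omega$. Then
\[
\int_{\mathbb S^2}b\,F\,d\sigma=\int_0^{1/2}\beta(\tau)\av F\,d\tau,\qquad\beta(\tau)\approx\tau^{-1-s},
\]
and singular integrals are taken in this order. We often use $\int\min(1,\tau x)\beta\,d\tau\le Cx^s$.

From $v'=v-\tau(v-v_*)+\sqrt{\tau(1-\tau)}\,|v-v_*|\,\omega$ we get $E'=E+\Delta$ and $E'_*=E_*-\Delta$, where
\[
\Delta=\tau(E_*-E)+\sqrt{\tau(1-\tau)}\,|v\wedge v_*|\cos\vartheta
\]
and $\vartheta$ is an angle on the circle. Hence
\begin{equation}\label{eq:Delta}
\Delta\le E_*,\qquad\av\Delta=\tau(E_*-E),\qquad\av\Delta^2\le\tau^2(E_*-E)^2+2\tau EE_*.
\end{equation}
The vector $v'-v_*$ comes from $v-v_*$ by a rotation of angle $\theta/2$ and a dilation by $\sqrt{1-\tau}$. Changing variables in the weak formulation, as in the cancellation lemma of \cite{ADVW}, gives
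\begin{equation}\label{eq:Q}
Q(g,h)(v)=\iint g(v_*)|v-v_*|^\gamma\beta(\tau)\Big[\frac{\av h(v+r\omega)}{(1-\tau)^{(3+\gamma)/2}}-h(v)\Big]d\tau\,dv_*,
\end{equation}
with $r^2=|v-v_*|^2\tau/(1-\tau)$.

\begin{lem}\label{lem:bil}
Let $m=e^{\varphi(E)}$ with $\varphi\ge0$ concave and nondecreasing, and let $\ell\ge0$. Then, with $C_\ell$ independent of $m$,
\[
m\jv^\ell|Q(g,h)|\le C_\ell\,\|g\|_{m\jv^{\ell+8}}\,[h]_{m,\ell+8}.
\]
\end{lem}

\begin{proof}
Since $\av\omega=0$, the bracket in \eqref{eq:Q} is at most $C\tau\langle v-v_*\rangle^2\sup_z(|h|+|\nabla^2h|)(z)$, where $z$ ranges over the points $v+u\omega$. As $v\cdot\omega=v_*\cdot\omega$, these points satisfy $|v|^2\le|z|^2+|v_*|^2$. Therefore $m(v)\le m(z)m(v_*)$ and $\jv\le\langle z\rangle\langle v_*\rangle$. The claim follows from $\int\tau\beta<\infty$.
\end{proof}

\subsection{Action on weights}
Write $\LL=\LL_1+\LL_2$ with $\LL_1h=Q(\mu,h)$ and $\LL_2h=Q(h,\mu)$. The adjoints with respect to $dv$ are
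\[
\LL_1^*m=\int B\mu(v_*)\big[m(v')-m(v)\big]d\sigma\,dv_*,\qquad\LL_2^*m=\int B\mu(v_*)\big[m(v'_*)-m(v_*)\big]d\sigma\,dv_*.
\]
Define
\[
\Psi(x)=\int_0^{1/2}(1-e^{-\tau x})\beta(\tau)\,d\tau,\qquad\Omega(E,a)=(2E)^{\gamma/2}\,\Psi\big(Ea(1-a)\big).
\]
The function $\Psi$ is increasing and concave, $\Psi(x)\approx x^s$ for $x\ge1$, $x\Psi'\le\Psi$ and $x^2|\Psi''|\le2\Psi$.

A weight $m=e^{\varphi(E)}$ is called \emph{admissible} if $\varphi\in C^{1,1}$, $0\le\varphi'\le3/4$ and $|\varphi''|\le\kappa^2$ for some $\kappa\le1$.

\begin{lem}\label{lem:symb}
Let $m$ be admissible. At a given $v$, set $a=\varphi'(E)$, $\Omega=\Omega(E,a)$ and $\mathcal E=\jv^\gamma+\jv^{-1}\Omega$. With $C$ depending only on $B$:
\begin{enumerate}
\item[(i)] $|\LL_1^*m/m+\Omega|\le C\mathcal E+C\kappa^s\jv^{\gamma+2s}$.
\item[(ii)] If the graph of $\varphi$ lies below its tangent at $E$, then $\LL_1^*m/m\le-\Omega+C\mathcal E$.
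\item[(iii)] $|\LL_2^*m|\le C\jv^4m(6E/7)$. If $\varphi'\ge1/(2+E)$ everywhere, then $|\LL_2^*m|\le C\jv^\gamma m$.
\end{enumerate}
In particular $|\LL^*m|\le C\jv^4m$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:exp}
\big|e^{-aE}\LL_1^*e^{aE}+\Omega(E,a)\big|\le C\mathcal E\qquad(0\le a\le3/4).
\end{equation}
Taylor's formula and \eqref{eq:Delta} give
\[
|\av(e^{a\Delta}-1)|\le C\min\big(1,\tau(1+aE)\big)(1+E_*)^2e^{3E_*/4}.
\]
This settles the case $|v|\le1$. For $|v|\ge1$ we have $\big||v-v_*|^\gamma-|v|^\gamma\big|\le C|v|^{\gamma-1}\langle v_*\rangle^2$. So replacing $|v-v_*|^\gamma$ by $|v|^\gamma$ costs at most $C|v|^{\gamma-1}(1+aE)^s\le C\mathcal E$. If $v_*$ has law $\mu$ and $\vartheta$ is uniform, then $(E_*,|v\wedge v_*|\cos\vartheta)$ has the law of $(E_*,v\cdot v_*)$. Thus $E'$ has the law of $\frac12|\sqrt{1-\tau}\,v+\sqrt\tau\,v_*|^2$, and a Gaussian integration gives, with $x=Ea(1-a)$,
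\[
\int\mu(v_*)\av e^{a\Delta}\,dv_*=(1-a\tau)^{-3/2}\exp\Big(-\frac{\tau x}{1-a\tau}\Big)=e^{-\tau x}+O(\tau).
\]
Integrating against $\beta$ proves \eqref{eq:exp}.

Point (ii) follows, since there $\varphi(E')-\varphi(E)\le a\Delta$. For (i), we use
\[
\av\big|e^{\varphi(E')-\varphi(E)}-e^{a\Delta}\big|\le e^{3E_*/4}\av\min(1,\kappa^2\Delta^2)\le Ce^{3E_*/4}(1+E_*)^2\min\big(1,\kappa\tau(1+E)\big).
\]

For (iii), let $\alpha=6\tau/(1+5\tau)\le\min(6\tau,6/7)$. By Cauchy--Schwarz,
\[
E'_*\le\big(\sqrt{\tau E}+\sqrt{(1-\tau)E_*}\big)^2\le\alpha E+\tfrac65E_*.
\]
So between $E_*$ and $E'_*$, the function $m$ and its first two derivatives are at most $2m(\alpha E)e^{9E_*/10}$. Taylor's formula and \eqref{eq:Delta} yield
\[
|\LL_2^*m|\le C\jv^\gamma\int\min\big(1,\tau(1+E)\big)\,m(\alpha E)\,\beta(\tau)\,d\tau,
\]
which gives the first bound. If $m/(2+E)$ is nondecreasing, then $m(\alpha E)\le\frac{2+6\tau E}{2+E}m(E)$, and the integrand is at most $8\tau\beta(\tau)m(E)$.
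\end{proof}

\subsection{The spectrum in $L^2(\mu^{-1/2})$}\label{sub:H}
By \eqref{eq:Q}, $\LL_2h=\int\mathsf k(v,v_*)h(v_*)\,dv_*$ for a kernel $\mathsf k$. For admissible $m$, the proof of Lemma~\ref{lem:bil} shows that $\mathsf k(\cdot,v_*)m$ is integrable. Its integral is $\LL_2^*m(v_*)$. Jensen's inequality gives $\av\mu(v+r\omega)\ge\mu(v)(1-r^2/2)$, so the negative part of $\mathsf k$ satisfies $\mathsf k^-\le C|v-v_*|^{\gamma+2}\mu(v)$. Hence
\begin{equation}\label{eq:kneg}
\int\mathsf k^-(v,v_*)\,e^{3E/4}\,dv\le C_0\langle v_*\rangle^4.
\end{equation}
With Lemma~\ref{lem:symb}(iii), this gives $\int|\mathsf k|e^{E/2}dv\le Ce^{E_*/2}$. Since $\LL_2$ is symmetric in $\HH$ on $C_c^\infty$, Schur's test shows that it is bounded on $\HH$.

For $F\in C_c^\infty$ we have $\LL_1(\mu F)=\mu\LL_1^*F$ and
\[
-\langle\LL_1(\mu F),\mu F\rangle_\HH=\frac12\int B\,\mu(v)\mu(v_*)\big(F(v')-F(v)\big)^2.
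\]
This form is Markovian. So the Friedrichs extension of $\LL_1$ generates a positivity preserving semigroup \cite[Theorems~1.4.1 and 3.1.1]{FOT}. We realize $\LL$ as the sum of this extension and $\LL_2$.

We use the coercivity estimate of \cite{GS,AMUXY1}: for $h\in C_c^\infty$ and $g=\mu^{-1/2}(h-\Pi_0h)$, where $\Pi_0$ is the projection onto $\operatorname{Span}\{\mu,v_i\mu,|v|^2\mu\}$,
\begin{equation}\label{eq:coer}
-\langle\LL h,h\rangle_\HH\ge c\,\big(\|g\|_{H^s}^2+\|\jv^{s+\gamma/2}g\|_{L^2}^2\big).
\end{equation}
It extends to the form domain. It shows that this span is the kernel of $\LL$ and that the resolvent is compact.

\begin{lem}[Kato inequality]\label{lem:Kato}
Let $m$ be admissible and of polynomial growth, with $m\le Ae^{3E/4}$. If $h\in D(\LL)$ or $h\in\Sc$, then
\[
\int_{\{h>0\}}(\LL h)\,m\le\int h^+\LL^*m+C_0A\,\|h\|_{\jv^4}.
\]
\end{lem}

\begin{proof}
Approximate $m$ by functions in $C_c^\infty$ with uniform polynomial bounds in $C^2$. This shows that $\mu m\in D(\LL_1)$ and $\LL_1(\mu m)=\mu\LL_1^*m$. Let $h\in D(\LL)$. By positivity, $\one_{h>0}(e^{t\LL_1}h-h)\le e^{t\LL_1}h^+-h^+$. Integrate against $m$, use the symmetry of $e^{t\LL_1}$, divide by $t$ and let $t\to0$. We get $\int_{h>0}(\LL_1h)m\le\int h^+\LL_1^*m$. Next,
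\[
\one_{h>0}\LL_2h\le\int(\mathsf k^+h^++\mathsf k^-h^-)\,dv_*=\LL_2h^++\int\mathsf k^-|h|\,dv_*,
\]
and \eqref{eq:kneg} applies. For $h\in\Sc$, multiply $h$ by nonnegative cut-off functions and pass to the limit with Lemma~\ref{lem:bil}.
\end{proof}

\subsection{Dissipativity properties}\label{sub:w}
For $R>0$ let $\Lambda_R=\Omega(R,1/2)$. The properties of $\Psi$ give $\Lambda_R\approx R^{s+\gamma/2}$ for $R\ge1$, and
\begin{equation}\label{eq:Lam}
\tfrac\gamma2\Lambda_R\le R\Lambda'_R\le(1+\tfrac\gamma2)\Lambda_R,\qquad R^2|\Lambda''_R|\le C\Lambda_R.
\end{equation}
Set $a_R(E)=1/2$ for $E\le R$. For $E>R$, let $a_R(E)\in(0,1/2)$ solve $\Omega(E,a_R(E))=\Lambda_R$. Define
\[
w_R(E)=\exp\int_0^Ea_R,\qquad\widehat w_R=w_R\,e^{-(R-E)_+/4}.
\]

\begin{lem}\label{lem:w}
The function $a_R(E)$ is nonincreasing in $E$ and nondecreasing in $R$, and $a_R(E)\le\frac12(R/E)^{1+\gamma/2}$ for $E\ge R$. For some $C_1$ and all $R\le R'$,
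\[
1\le w_R\le\min(e^{E/2},e^{C_1R}),\qquad w_R\le w_{R'}\le e^{C_1(R'-R)}w_R.
\]
\end{lem}

\begin{proof}
The monotonicity is that of $\Omega$. For $E\ge R$, the concavity of $\Psi$ gives $Ea_R(1-a_R)\le(R/E)^{\gamma/2}R/4$. This proves the bound on $a_R$, and shows that $I(R)=\int_0^\infty a_R\le CR$.

Let $x\ge1$ and $q=1+2/\gamma$. For $E\ge R$ we have $\Omega(x^qE,a_R(E))\ge x^{1+\gamma/2}\Lambda_R\ge\Lambda_{xR}$. Hence $a_{xR}(x^qE)\le a_R(E)$, and this also holds for $E\le R$. Thus $I(xR)\le x^qI(R)$, so $I$ is Lipschitz. Finally, $\log(w_{R'}/w_R)\le I(R')-I(R)$.
\end{proof}

Fix $\eps\in(0,1)$. Let $a_R^\sharp(E)$ be the mean of $a_R$ over $[E-\sqrt R,E]$. For a number $k=k(\eps)\ge2$ chosen below, define $m_R$ by
\[
m_R(0)=1,\qquad(\log m_R)'=\min\big(\tfrac12,\ a_R^\sharp+k/E\big).
\]
For large $R$ this weight is admissible with $\kappa^2=2R^{-1/2}$. It is log-concave, it is at most $e^{E/2}$, and it equals $e^{E/2}$ for $E\le R$. Since $a_R(E)\le a_R^\sharp(E)\le a_R(E-\sqrt R)$, and $a_R\le1/4$ for $E\ge2R$,
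\begin{equation}\label{eq:mw}
w_R\max(1,E/2R)^2\le m_R\le e^{\sqrt R}(1+E)^kw_R.
\end{equation}
In particular $\int\mu\,m_R^2\le CR^{3/2}$, so that
\begin{equation}\label{eq:emb}
\|h\|_{m_R}\le CR^{3/4}\|h\|_\HH.
\end{equation}

\begin{lem}\label{lem:diss}
One can choose $k$ such that, for large $R$ and with $C$ independent of $R$,
\[
\LL^*m_R+2C_0\jv^4\le\begin{cases}C\,m_R&\text{if }E\le R,\\-\big((1-\eps)\Lambda_R+1\big)m_R&\text{if }E\ge R.\end{cases}
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:symb}(ii) and (iii), $\LL^*m_R/m_R\le-(1-C\jv^{-1})\Omega+C\jv^\gamma$. For $E\le R$ we have $\Omega=\Omega(E,1/2)$, which grows like $\jv^{\gamma+2s}$. So the right side is bounded above there.

For $E\ge R\ge2k$, the slope $a$ of $\log m_R$ satisfies $a_R\le a\le1/2$ and $Ea(1-a)\ge k/2$. Hence $\Omega\ge\max(\Lambda_R,|v|^\gamma\Psi(k/2))$. We choose $k$ so large that $C\jv^\gamma\le\eps\Omega/4$. It remains to note that $\jv^4\le m_R$ on $E\ge R$ for large $R$, by \eqref{eq:mw}.
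\end{proof}

We need two more weights. The first is a subsolution. The second is a supersolution for a slightly lower rate, and it is exponentially smaller than $m_R$ at low energies.

\begin{lem}\label{lem:UW}
Let $\eta\in(0,1/2)$, $R_-=(1-\eta)R$ and $\Gamma=\eta^{3/2}R/32$. For large $R$ there are admissible weights $U$ and $W$ such that
\begin{gather}
e^{-o(R)}\widehat w_R\le U\le\widehat w_R,\qquad\jv^4U\le CR^2W,\label{eq:U1}\\
W\le\min(m_R,e^{-\Gamma}e^{3E/4}),\qquad W=e^{-\Gamma}e^{E/2}\ \text{ for }E\le R_-,\label{eq:W1}\\
\LL^*W\le-(1-\eps)\Lambda_{R_-}W+2\Lambda_R\one_{E\le R_-}W,\label{eq:W2}\\
-C_0e^{-R/4}\jv^4\le\LL^*U+(1+\eps)\Lambda_RU\le R^CW.\label{eq:U2}
\end{gather}
\end{lem}

\begin{proof}
\emph{The weight $W$.} Let $\zeta(0)=0$, and let $\zeta'$ be the symmetric tent function of height $\sqrt\eta/4$ supported in $[(1-\eta/2)R,(1-\eta/4)R]$. Its integral is $\Gamma$. Set $W=m_Re^{\zeta-\Gamma}$. Then \eqref{eq:W1} holds, and $W$ is admissible with $\kappa=O(R^{-1/4})$.

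For $E\ge R$, $\log W$ lies below its tangent at $E$, and this tangent is that of $\log m_R$. So the proof of Lemma~\ref{lem:diss} applies. For $E\le R$, Lemma~\ref{lem:symb}(i) and (iii) give
\[
\LL^*W/W\le-\Omega(E,\tfrac12+\zeta')+o(\Lambda_R).
\]
On the support of $\zeta'$ we have $E(\frac14-\zeta'^2)\ge(1-\frac\eta2)(1-\frac\eta4)\frac R4\ge\frac{R_-}4$. Therefore $\Omega(E,\frac12+\zeta')\ge\Lambda_{R_-}$ on $[R_-,R]$, and \eqref{eq:W2} follows.

\emph{The weight $U$.} Let $U(0)=e^{-R/4}$, and let $(\log U)'(E)$ be the mean over $[E,E+\sqrt R]$ of the nonincreasing function $(a_R+\frac14\one_{[0,R]})\one_{[0,R\log R]}$. Then $U$ is admissible with $\kappa=R^{-1/4}$, and
\[
0\le\log(\widehat w_R/U)\le\sqrt R+\int_{R\log R}^\infty a_R=o(R).
\]
For $E\le(1-\eta/4)R$ we have $U\le e^{-\eta R/16}e^{E/2}\le W$. For larger $E$ we have $W=m_R$, and we use \eqref{eq:mw}. This proves \eqref{eq:U1}. The upper bound in \eqref{eq:U2} follows from $|\LL^*U|\le C\jv^4U$.

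Since $U\le e^{-R/4}e^{3E/4}$, \eqref{eq:kneg} gives $\LL_2^*U\ge-C_0e^{-R/4}\jv^4$. It remains to prove $\LL_1^*U\ge-(1+\eps)\Lambda_RU$. The slope $a$ of $\log U$ satisfies $\Omega(E,a)\le\Lambda_R$ everywhere: this holds for any slope when $E\le R$, and $a\le a_R$ when $E\ge R$. For $E\le R\log^2R$, the errors in Lemma~\ref{lem:symb}(i) are $o(\Lambda_R)$, as required. For $E\ge R\log^2R$, the weight $U$ is constant on $[E/8,\infty)$. Since $\sqrt{E'}\ge\sqrt{E/2}-\sqrt{\tau E_*}$, the inequality $E'<E/8$ implies $1\le8\tau E_*/E$. Thus $\LL_1^*U/U\ge-C|v|^{\gamma-2}\ge-C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lin}}
Write $m=m_R$, $\Pi=\Pi_\lambda$ and $G=G_\lambda$. We split $\LL=\mathcal A+\mathcal B$, where $\mathcal A$ is the multiplication by $2\Lambda_R\one_{E\le R}$.

\emph{Dissipativity.} Apply Lemma~\ref{lem:Kato} to $h$ and $-h$, and use Lemma~\ref{lem:diss}. For $h\in D(\LL)$, and then by density for $h\in\HH$, we get
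\begin{equation}\label{eq:SB}
\|S(t)h\|_m\le e^{Ct}\|h\|_m,\qquad\|e^{t\mathcal B}h\|_m\le e^{-(\lambda+1)t}\|h\|_m.
\end{equation}
So $S(t)$ extends to a strongly continuous semigroup on $L^1(m)$. By Lemma~\ref{lem:bil}, the domain of its generator contains all $C^2$ functions with sufficiently fast polynomial decay. The operator $\mathcal B$ is self-adjoint in $\HH$ with compact resolvent. Applying \eqref{eq:SB} to its eigenfunctions gives $\|e^{t\mathcal B}\|_{\HH\to\HH}\le e^{-(\lambda+1)t}$.

\emph{Regularization.} Let $h\in\HH\cap\ZZ$. Letting $R\to\infty$ in \eqref{eq:SB} gives $\|S(t)h\|_\ZZ\le e^{Ct}\|h\|_\ZZ$. Thus $g=\mu^{-1/2}S(t)h$ satisfies $\|g\|_{L^1}\le C\|h\|_\ZZ$ for $t\le1$. By \eqref{eq:coer},
\[
\tfrac d{dt}\|g\|_{L^2}^2\le-c\|g\|_{H^s}^2+C\|g\|_{L^2}^2.
\]
Nash's inequality $\|g\|_{L^2}^{2+4s/3}\le C\|g\|_{H^s}^2\|g\|_{L^1}^{4s/3}$ then gives $\|S(t)h\|_\HH\le Ct^{-3/(4s)}\|h\|_\ZZ$ for $t\le1$.

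Let $t_R=1/\Lambda_R$. Factoring out $S(t_R)$ and using the spectral theorem, we find
\begin{equation}\label{eq:ZH}
\begin{aligned}
\|S(t)\Pi h\|_\HH&\le R^Ce^{-\lambda t}\|h\|_\ZZ&&(t\le t_R),\\
\|S(t)(1-\Pi)h\|_\HH&\le R^Ce^{-\lambda t}\|h\|_\ZZ&&(t\ge t_R).
\end{aligned}
\end{equation}
For $0\le t\le t_R$ we write $G(t)=S(t)-S(t)\Pi$ and use the bound in $\ZZ$. With \eqref{eq:emb} we obtain $\|G(t)h\|_m\le R^Ce^{-\lambda t}\|h\|_\ZZ$ for all $t\in\R$.

\emph{Factorization.} For $h\in\HH$ we have $S(t)h=e^{t\mathcal B}h+\int_0^tS(t-t')\mathcal Ae^{t'\mathcal B}h\,dt'$. Apply $S(-t)\Pi$ and let $t\to\infty$ in $\HH$. This gives
\[
\Pi h=\int_0^\infty S(-t')\Pi\mathcal Ae^{t'\mathcal B}h\,dt',\qquad G(t)h=e^{t\mathcal B}h+\int_0^\infty G(t-t')\mathcal Ae^{t'\mathcal B}h\,dt'\quad(t\ge0).
\]
Now $\|\mathcal Ae^{t'\mathcal B}h\|_\ZZ\le2\Lambda_Re^{-(\lambda+1)t'}\|h\|_m$. This proves the bound on $\Pi$, and the bound on $G(t)$ for $t\ge0$. The case $t<0$ follows from the bound on $\Pi$ and \eqref{eq:emb}. We conclude by density. \qed

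\section{The nonlinear equation}

Fix a bounded set $\mathcal F\subset\Sc$. After a shift in time, we consider smooth solutions such that $h_t=f_t-\mu\in\mathcal F$ for all $t\ge0$. By interpolation and Lemma~\ref{lem:bil}, $h$ is continuous in $\Sc$ and $C^1$ in every $L^\infty(\jv^\ell)$. It satisfies
\[
\partial_th=\LL h+Q(h,h),\qquad\Pi_0h_t=\Pi_0Q(h_t,h_t)=0,\qquad h_t\ge-\mu.
\]
Constants may now depend on $\mathcal F$, but not otherwise on the solution. We write $X\preceq Y$ if $X\le e^{o(R)}Y$ as $R\to\infty$, the other parameters being fixed. We take $\eps=1/2$ in $m_R$ unless $\eps$ is mentioned.

\subsection{The bilinear estimates}

\begin{lem}\label{lem:int}
Let $m=e^{\varphi(E)}$ with $0\le\varphi'\le1$ and $m\le e^{KR}\jv^K$. For $\theta\in(0,1)$, $\ell\ge0$ and $h\in\Sc$,
\[
[h]_{m,\ell}\le C\,e^{\theta KR}\,\|h\|_m^{1-\theta},
\]
where $C$ depends only on $\theta,\ell,K$ and bounds on finitely many seminorms of $h$.
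\end{lem}

\begin{proof}
On the ball $\mathbb B$ with center $v$ and radius $1/\jv$, the weight is comparable to $m(v)$. For $n$ large in terms of $\theta$, the rescaled Gagliardo--Nirenberg inequality gives
\[
|h(v)|+|\nabla^2h(v)|\le C\jv^5\|h\|_{L^1(\mathbb B)}^{1-\theta}\|h\|_{C^n(\mathbb B)}^\theta.
\]
Multiply by $m^{1-\theta}m^\theta\jv^\ell$. The decay of $\|h\|_{C^n(\mathbb B)}$ absorbs the powers of $\jv$.
\end{proof}

Since $\theta$ is arbitrary, for $h$ in a bounded subset of $\Sc$ we have
\begin{equation}\label{eq:int}
\|h\|_m\le X\ \text{ and }\ X\ge e^{-O(R)}\quad\Longrightarrow\quad[h]_{m,\ell}\preceq X.
\end{equation}
By \eqref{eq:mw}, it follows that $\|h\|_{m_R}\preceq\|h\|_{w_R}$ whenever $\|h\|_{w_R}\ge e^{-O(R)}$. Lemmas~\ref{lem:bil} and \ref{lem:int} give, for $h\in\mathcal F$,
\begin{equation}\label{eq:quad}
\|Q(h,h)\|_{m_R}\preceq\|h\|_{m_R}^{3/2}\qquad\text{if }\|h\|_{m_R}\le1.
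\end{equation}
Finally, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|h\|_{m_R}\le e^{CR}\|h\|_{L^1}^{1/2}.
\end{equation}

\subsection{Nonlinear stability}

\begin{lem}\label{lem:stab}
Fix $\eps\in(0,1)$ and $c_0>0$. Let $R$ be large, $m=m_R$, and suppose $\|h_{t_0}\|_m\le e^{-c_0R}$. Then, for $t_0\le t\le t_1$ and $0\le\lambda\le(1-\eps)\Lambda_R$,
\begin{align}
\|h_t\|_m&\le R^Ce^{-\lambda_1(t-t_0)/2}\|h_{t_0}\|_m,\label{eq:stab}\\
\|h_t\|_m&\le R^C\big(e^{-\lambda(t-t_0)}\|h_{t_0}\|_m+e^{\lambda(t_1-t)}\|h_{t_1}\|_m\big).\label{eq:three}
\end{align}
\end{lem}

\begin{proof}
Take $t_0=0$, and let $X(t)=\sup_{t'\le t}e^{\lambda_1t'/2}\|h_{t'}\|_m$. We use Duhamel's formula, Theorem~\ref{th:lin} with $\lambda=\lambda_1/2$, and \eqref{eq:quad}. They give $X\le R^C\|h_0\|_m+e^{o(R)}X^{3/2}$ as long as $X\le1$. A continuity argument proves \eqref{eq:stab}.

Next, we apply Duhamel's formula forward to $(1-\Pi_\lambda)h$ and backward to $\Pi_\lambda h$. For $0\le t<t_1$,
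\[
h_t=G_\lambda(t)h_0-G_\lambda(t-t_1)h_{t_1}+\int_0^{t_1}G_\lambda(t-t')Q(h_{t'},h_{t'})\,dt'.
\]
So $Y=\sup_{t\le t_1}e^{\lambda t}\|h_t\|_m$ satisfies
\[
Y\le R^C\big(\|h_0\|_m+e^{\lambda t_1}\|h_{t_1}\|_m\big)+e^{o(R)}\,Y\int_0^\infty\|h_t\|_m^{1/2}dt.
\]
By \eqref{eq:stab}, the integral is at most $R^Ce^{-c_0R/2}$, and the last term is absorbed.
\end{proof}

\subsection{A dichotomy}
Put $N_R(h)=\|h\|_{w_R}$ and $P_R(h)=\|h\|_{\widehat w_R}$. By Lemma~\ref{lem:w}, $N_R$ is nondecreasing in $R$, and both $\log N_R$ and $\log P_R$ are Lipschitz in $R$, uniformly in $h\ne0$. Splitting the integral at $E=R'$ gives
\begin{equation}\label{eq:NP}
P_R\le N_R\le N_{R'}+e^{(R-R')/4}P_R\qquad(R'\le R).
\end{equation}
If $0<\|h_t\|_{L^1}<1$, let $\RR(t)$ be the unique $R>0$ such that $N_R(h_t)=e^{-R/4}$. Set $\RR(t)=0$ if $\|h_t\|_{L^1}\ge1$, and $\RR(t)=\infty$ if $h_t=0$. Then $\RR$ is continuous with values in $[0,\infty]$, and
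\begin{equation}\label{eq:y}
y(t):=\log\frac4{\|h_t\|_{L^1}}\approx1+\RR(t).
\end{equation}

\begin{prop}\label{prop:dich}
There are constants $c\in(0,1/10)$ and $M$ with the following property. If $R=\RR(t)\in[M,\infty)$, then at least one of the following holds:
\begin{enumerate}
\item[(A)] $\|h_{t+d}\|_{L^1}\ge\exp\big(-M(R+\Lambda_Rd)\big)$ for all $d\ge0$;
\item[(B)] $P_R(h_t)\le e^{-R/4-cR}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose not. After shifts in time, there are solutions $h^n$, with $R_n=\RR(0)\to\infty$, and times $d_n\ge0$, such that
\begin{equation}\label{eq:fast}
\|h^n_{d_n}\|_{L^1}\le\exp\big(-n(R_n+\Lambda_{R_n}d_n)\big),\qquad P_{R_n}(h_0^n)\ge e^{-R_n/4-R_n/n}.
\end{equation}
By Ascoli's theorem, along a subsequence the limits
\[
g(r)=\lim R_n^{-1}\log N_{rR_n}(h_0^n),\qquad p(r)=\lim R_n^{-1}\log P_{rR_n}(h_0^n)
\]
exist for all $r>0$. They are Lipschitz, $g$ is nondecreasing, and $p(1)=g(1)=-1/4$. Choose a bounded open interval $I\ni1$ on which
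\begin{equation}\label{eq:window}
-r/2<g(r)<0.
\end{equation}
We shall prove that $p(1)<g(1)$. We drop the index $n$ from $h^n$, and $N_R,P_R$ refer to time $0$.

\emph{Step 1: fast decay.} Fix $\eps\in(0,1)$, $K>0$ and $r\in I$, and let $R=rR_n$. We claim that
\begin{equation}\label{eq:up}
\|h_t\|_{m_R}\preceq e^{-(1-\eps)\Lambda_Rt}N_R\qquad\text{for }0\le t\le KR/\Lambda_R.
\end{equation}
Indeed, $\|h_0\|_{m_R}\preceq N_R$ is exponentially small by \eqref{eq:window}, so Lemma~\ref{lem:stab} applies. By \eqref{eq:fast} and \eqref{eq:CS}, $e^{\Lambda_Rd_n}\|h_{d_n}\|_{m_R}\le e^{-nR_n/4}$ for large $n$. This is negligible compared with $e^{-KR}N_R$. For $t\le d_n$ we use \eqref{eq:three} with $t_1=d_n$. For $t\ge d_n$ we use \eqref{eq:stab} starting from $d_n$.

\emph{Step 2: the negative part.} Let $\eta\in(0,1/2)$ be such that $(1\pm\eta)r\in I$, and set $R_\pm=(1\pm\eta)R$. Fix $\xi>0$ and put $T=\xi/\Lambda'_R$. By \eqref{eq:Lam}, $\Lambda_RT\le2\xi R/\gamma$. So \eqref{eq:up} holds on $[0,T]$ for each of $R_-,R,R_+$. Also $T\le CR$, so time integrations only cost powers of $R$.

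Take $U,W,\Gamma$ from Lemma~\ref{lem:UW}, and set
\[
z(t)=\int h_t^-W,\qquad\lambda_-=(1-\eps)\Lambda_{R_-},\qquad Z=e^{-\Gamma}N_{R_-}+N_R^{3/2}+e^{-R_-/2}.
\]
Here we use the positivity of $f$. Since $h_0^-\le\mu$, \eqref{eq:W1} gives
\[
z(0)\le e^{-\Gamma}N_{R_-}+\int_{E\ge R_-}\mu\,e^{E/2}\,dv\preceq Z.
\]
Lemma~\ref{lem:Kato} applied to $-h$, together with \eqref{eq:W1} and \eqref{eq:W2}, gives for almost every $t$
\[
z'\le-\lambda_-z+R^Ce^{-\Gamma}\|h_t\|_{m_{R_-}}+\|Q(h_t,h_t)\|_{m_R}.
\]
By \eqref{eq:up} and \eqref{eq:quad}, the last two terms are $\preceq e^{-\lambda_-t}Z$. Therefore
\begin{equation}\label{eq:z}
z(t)\preceq e^{-\lambda_-t}Z\qquad(0\le t\le T).
\end{equation}

\emph{Step 3: an inequality between three weights.} Let $\lambda_+=(1+\eps)\Lambda_R$. By \eqref{eq:U2},
\[
\Big(\frac d{dt}+\lambda_+\Big)\int h_tU\ge-C_0e^{-R/4}\|h_t\|_{\jv^4}-R^Cz(t)-\|Q(h_t,h_t)\|_{m_R}.
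\]
Each term on the right is $\preceq e^{-\lambda_-t}Z$ in absolute value, by \eqref{eq:z} and $\Gamma\le R/4$. We integrate over $[0,T]$. Since $U\le m_{R_+}$, we can bound $\int h_TU$ by \eqref{eq:up} at $R_+$. Moreover \eqref{eq:U1} gives
\[
P_R\preceq\int|h_0|U\le\int h_0U+CR^2z(0).
\]
Altogether,
\[
P_R\preceq e^{C\eps\xi R}\Big(e^{-(\Lambda_{R_+}-\Lambda_R)T}N_{R_+}+e^{(\Lambda_R-\Lambda_{R_-})T}Z\Big).
\]
By \eqref{eq:Lam}, $(\Lambda_{R_\pm}-\Lambda_R)T=\pm\xi\eta R+O(\xi\eta^2R)$. Let $n\to\infty$ and then $\eps\to0$. With $x=\eta r$ we obtain
\begin{multline}\label{eq:3w}
p(r)\le C\xi\eta^2+\max\Big\{g(r+x)-\xi x,\ \ g(r-x)+\xi x-\frac{r\eta^{3/2}}{32},\\
\frac32g(r)+\xi x,\ \ -\frac{r-x}2+\xi x\Big\}.
\end{multline}

\emph{Step 4: conclusion.} Suppose that, for some $r\in I$ and $\xi_0\ge0$,
\begin{equation}\label{eq:touch}
g(r+x)\le g(r)+\xi_0x+O(x^2)\qquad\text{as }x\to0.
\end{equation}
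Take $\xi=\xi_0+\sqrt\eta/64$ in \eqref{eq:3w}. The first two terms of the maximum are at most $g(r)-r\eta^{3/2}/64+O(\eta^2)$. As $\eta\to0$, the last two tend to limits smaller than $g(r)$, by \eqref{eq:window}. Taking $\eta$ small, we get $p(r)<g(r)$.

Now \eqref{eq:NP} gives $g(r)\le\max\{g(r'),\,p(r)+(r-r')/4\}$ for $r'<r$. So $g$ is constant on a left neighborhood of $r$, and \eqref{eq:touch} forces $\xi_0=0$.

It follows that $g$ is constant on $I$. Otherwise, pick $r_1<r_2<r_3$ in $I$ with $g(r_1)<g(r_2)$. Choose a smooth $\psi$ with $\psi'>0$ such that
\[
\psi(r_2)-\psi(r_1)<g(r_2)-g(r_1),\qquad\psi(r_3)-\psi(r_2)>g(r_3)-g(r_2).
\]
Then $g-\psi$ attains its maximum over $[r_1,r_3]$ at an interior point. There \eqref{eq:touch} holds with $\xi_0>0$, which is impossible.

Hence \eqref{eq:touch} holds at $r=1$ with $\xi_0=0$. So $p(1)<g(1)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
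We shift time by $t_*=t_0/2$, which frees the symbol $t_0$. It suffices to prove that
\begin{equation}\label{eq:goal}
y(t)\le C(1+t)\,y(t_*)\qquad(t\ge0),
\end{equation}
and we may assume $h_{t_*}\ne0$. We fix $\delta\in(0,1/10)$, small in terms of the constant $c$ of Proposition~\ref{prop:dich}, and then a large $R_*\ge2M$.

If $R=\RR(t)\in[R_*,\infty)$, then \eqref{eq:stab} gives $N_R(h_{t'})\preceq e^{-R/4}e^{-\lambda_1(t'-t)/2}$ for $t'\ge t$. Hence
\begin{equation}\label{eq:mono}
\RR(t')\ge(1-\delta)\RR(t),\qquad\RR(t')\ge C^{-1}(t'-t).
\end{equation}
Also, $h_t=0$ implies $h_{t'}=0$ by \eqref{eq:stab}. In particular $\RR$ is finite on $[0,t_*]$. Set
\[
R_0=\max(R_*,\RR(0)),\qquad R_n=(1+\delta)^nR_0,\qquad t_n=\inf\{t:\RR(t)\ge R_n\}.
\]
If $t_0=\infty$, then $y$ is bounded by a constant and \eqref{eq:goal} holds. Otherwise all the $t_n$ are finite by \eqref{eq:mono}. On $I_n=[t_n,t_{n+1}]$ we have $|\RR(t)-R_n|\le\delta R_n$, and the speed $V_n=R_n/|I_n|$ satisfies $V_n\ge C^{-1}$.

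\begin{lem}\label{lem:freq}
If $n_0\le n$ and {\rm(B)} holds at every time of $[t_{n_0},t_{n+1}]$, then $V_n\le CV_{n_0}$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi_R=\chi(E-R)$. The functions $\chi_Rh_t$ and $(1-\chi_R)h_t$ stay in a bounded subset of $\Sc$.

Fix $n_0\le i\le n$ and $t\in I_i$. Write $R=R_i$ and $u=u_i=\chi_Rh_t$. By (B) and the Lipschitz dependence on $R$,
\[
N_R=e^{-R/4+O(\delta R)},\qquad P_R\le\overline P:=e^{-R/4-cR+C\delta R}.
\]
We have $\|u\|_\HH\preceq N_R$ by \eqref{eq:int}, and $N_R\le CR^{3/4}\|u\|_\HH+P_R$ by \eqref{eq:emb}. Hence
\begin{equation}\label{eq:uN}
\log\|u\|_\HH=\log N_R+o(R).
\end{equation}

The function $u$ solves $\partial_tu=\LL u+F$, where
\[
F=\chi_RQ(h,h)+\chi_R\LL\big((1-\chi_R)h\big)-(1-\chi_R)\LL u.
\]
We estimate each term pointwise by Lemma~\ref{lem:bil} and \eqref{eq:int}. For the first two we use the weight $w_R$, which is comparable to $e^{E/2}$ on the support of $\chi_R$. Since $\|(1-\chi_R)h\|_{w_R}\le P_R$, their norms in $\HH$ are $\preceq N_R^2$ and $\preceq\overline P$ respectively.

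For the third term we use the weight $e^{3E/4}$. Here \eqref{eq:int} still applies, because $u$ is supported in $E\le2R$ and the weight can be frozen beyond that value. We have $\|u\|_{e^{3E/4}}\le Ce^{R/4}P_R$, and so
\[
\jv^2e^{E/2}|\LL u|\preceq e^{-(E-R)/4}\,\overline P.
\]
The third term is supported in $E\ge R$, so its norm is also $\preceq\overline P$. For small $\delta$ we conclude that
\[
\|F\|_\HH\le\epsilon_i\|u\|_\HH,\qquad\epsilon_i:=e^{-cR_i/2}.
\]

Similarly, $\tilde u=(\chi_{R_{i+1}}-\chi_{R_i})h_t$ satisfies $\|\tilde u\|_\ZZ\le Ce^{\delta R/2}P_R$. The same argument with the weight $e^{E/2}$ gives
\begin{equation}\label{eq:jump}
\|\tilde u\|_\HH+\|\LL\tilde u\|_\HH\le\epsilon_i\|u\|_\HH.
\end{equation}

Consider the Dirichlet quotient $\nu_i=-\langle\LL u_i,u_i\rangle_\HH/\|u_i\|_\HH^2$ on $I_i$. Self-adjointness gives
\[
\nu_i'=-2\,\frac{\|(\LL+\nu_i)u\|_\HH^2+\langle(\LL+\nu_i)u,F\rangle_\HH}{\|u\|_\HH^2}\le\frac{\epsilon_i^2}2,\qquad\Big|\frac d{dt}\log\|u\|_\HH+\nu_i\Big|\le\epsilon_i.
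\]
At time $t_{i+1}$, \eqref{eq:jump} gives $\sqrt{\nu_{i+1}}\le(\sqrt{\nu_i}+\epsilon_i)/(1-\epsilon_i)$. We have $|I_i|\le CR_i$, and $\sum R_i\epsilon_i$ is small when $R_*$ is large. Therefore, for $n>n_0$,
\[
\sup_{I_n}\nu_n\le C\big(1+\inf_{I_{n_0}}\nu_{n_0}\big).
\]
Finally, apply \eqref{eq:uN} to $u_i$ at $t_i$ and to $u_{i+1}$ at $t_{i+1}$, and use \eqref{eq:jump}. This gives
\[
\int_{I_i}\nu_i\,dt=\tfrac14(R_{i+1}-R_i)+o(R_i)=\big(\tfrac\delta4+o(1)\big)R_i.
\]
So the mean of $\nu_i$ over $I_i$ is $\approx V_i$. Thus $V_n\le C(1+V_{n_0})\le CV_{n_0}$.
\end{proof}

We return to \eqref{eq:goal}. Let $\overline R=\max(R_0,\sup_{[0,t_*]}\RR)$. By \eqref{eq:mono} and \eqref{eq:y}, $\overline R\le Cy(t_*)$. We claim that there is $n_0$ such that
\[
R_{n_0}\le\overline R,\qquad V_{n_0}\le C\overline R.
\]
If $t_0=0$, the intervals $I_n$ with $R_n\le\overline R$ cover $[0,t_*]$, and the sum of these $R_n$ is at most $C\overline R$. So one of them has $V_n\le C\overline R/t_*$. If $t_0>0$, then $R_0=R_*$, and $N_{R_*}(h_t)$ decreases by at least a fixed amount between $t_0$ and $t_1$. As $\partial_th$ is bounded in $L^1$, we get $V_0\le C$, and we take $n_0=0$.

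Let $K$ be a large constant. Let $n_1$ be the first $n\ge n_0$ such that $\Lambda_{R_n}\ge K\overline R$ or (B) fails at some time of $I_n$. By Lemma~\ref{lem:freq}, $V_n\le C_2\overline R$ for $n=n_0$ and for $n_0\le n<n_1$, with $C_2$ independent of $K$. Since $R_{n+1}-R_n=\delta V_n|I_n|$, it follows that
\begin{equation}\label{eq:early}
\RR(t)\le C\overline R\,(1+t)\qquad\text{for }t\le t_{n_1+1}.
\end{equation}

If $\Lambda_{R_{n_1}}<K\overline R$, then (A) holds at some $t'\in I_{n_1}$. It gives
\[
y(t'+d)\le\log4+M\big(\RR(t')+\Lambda_{\RR(t')}d\big)\le C\overline R\,(1+t'+d),
\]
and \eqref{eq:goal} follows.

Otherwise let $n=\max(n_0,n_1-1)$, $R=R_n$ and $m=m_R$. Then $V_n\le C_2\overline R$ and $\Lambda_R\ge K\overline R/4$. We have $\|h_{t_n}\|_m\le e^{-R/5}$ and $\|h_{t_{n+1}}\|_m\ge\|h_{t_{n+1}}\|_{L^1}\ge e^{-C_3R}$, with $C_3$ independent of $K$. Put $\lambda=(C_3+1)V_n$. If $K$ is large enough, then $\lambda\le\Lambda_R/2$. For $t\ge t_{n+1}$, inequality \eqref{eq:three} at the times $t_n\le t_{n+1}\le t$ reads
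\[
e^{-C_3R}\le R^C\big(e^{-(C_3+1)R}+e^{\lambda t}\|h_t\|_m\big).
\]
The first term on the right is absorbed. By \eqref{eq:CS} and \eqref{eq:early}, $y(t)\le C(R+\lambda t)\le C\overline R(1+t)$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{th:main}}
The entropy inequality gives times $t_n\to\infty$ with $D(f_{t_n})\to0$. By compactness in $\Sc$ and Fatou's lemma, a subsequence of $f_{t_n}$ converges to a Maxwellian, which is $\mu$ by \eqref{eq:norm}. Then \eqref{eq:stab} and interpolation give $h_t=O^*(e^{-\lambda_1t/2})$ in $\Sc$. Here $O^*(e^{-\alpha t})$ means $O(e^{-\alpha't})$ for every $\alpha'<\alpha$.

\emph{The expansion.} Let $\mathcal X=\bigcap_{a<1/2}L^1(e^{aE})$, which contains $\HH$. A function $u$ belongs to $\mathcal X$ if and only if $\|u\|_{m_R}\preceq1$. This follows from $m_R=e^{E/2}$ on $E\le R$ and from $m_R\le e^{(1-\theta)E/2}(e^{CR}\jv^{2k})^\theta$. By \eqref{eq:int}, every $u\in\Sc\cap\mathcal X$ satisfies $|u|+|\nabla^2u|\le C_ae^{-aE}$ for all $a<1/2$. By Lemma~\ref{lem:bil}, $Q$ maps $(\Sc\cap\mathcal X)^2$ into $\mathcal X$.

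We prove that, for arbitrarily large $\alpha$,
\begin{equation}\label{eq:ind}
h_t=\sum_{\alpha_i<\alpha}e^{-\alpha_it}q_i(t)+O^*(e^{-\alpha t})\quad\text{in }\Sc,
\end{equation}
with coefficients in $\Sc\cap\mathcal X$. Such expansions are unique. The claim holds for $\alpha=\lambda_1/2$. Assume it for some $\alpha\ge\lambda_1/2$, and set $\lambda=\alpha+\lambda_1/2$. In $L^1(m_R)$ we then have
\[
Q(h_t,h_t)=\sum_{\alpha_i<\lambda}e^{-\alpha_it}F_i(t)+O^*(e^{-\lambda t}),
\]
where the $F_i$ are polynomials with coefficients in $\mathcal X$.

The function $\Pi_\lambda h_t$ solves a diagonal linear system of finite dimension with eigenvalues $-\lambda_j$, $0<\lambda_j\le\lambda$, and with source $\Pi_\lambda Q(h_t,h_t)$. So it has an expansion up to $O^*(e^{-\lambda t})$, with exponents among the $\alpha_i$ and coefficients in $\HH$. For the other part, Duhamel's formula and Theorem~\ref{th:lin} give, for large $R$,
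\[
(1-\Pi_\lambda)h_t=\sum_{\alpha_i<\lambda}e^{-\alpha_it}\int_0^\infty e^{\alpha_it'}G_\lambda(t')F_i(t-t')\,dt'+O^*(e^{-\lambda t}).
\]
The integrals are polynomials in $t$ which do not depend on $R$. Their coefficients have norm $\preceq1$ in $L^1(m_R)$, so they belong to $\mathcal X$. This proves \eqref{eq:ind} at order $\lambda$, in $L^1$.

We check by induction on $i$ that the coefficients lie in $\Sc$. Let $r_t$ be $h_t$ minus the terms of index less than $i$. It is bounded in $\Sc$, and $e^{\alpha_it}r_t=q_i(t)+O(e^{-\delta t})$ in $L^1$ for some $\delta>0$. By interpolation, every seminorm of $e^{\alpha_it}r_t$ is at most $e^{o(t)}$. Use Lagrange's formula at the times $n,\dots,n+\deg q_i$. It writes each coefficient of $q_i$ as $u_n+O(e^{-\delta n/2})$ in $L^1$, where every seminorm of $u_n$ is at most $e^{o(n)}$. Interpolating again, $u_{n+1}-u_n$ is exponentially small in $\Sc$. So the coefficient is in $\Sc$. The remainder is then bounded in $\Sc$, and a last interpolation gives \eqref{eq:ind} at order $\lambda$. This proves (iii).

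\emph{The leading term.} Return to the original time variable. Since $f_0\neq\mu$ and $f$ is continuous in $L^1$, we have $f_{t_0}\ne\mu$ for all small $t_0>0$. By Theorem~\ref{th:lower}, $f_t\ne\mu$ for every $t$, and the $q_i$ are not all zero. Let $\alpha$ be the first exponent with a nonzero coefficient. Then $Q(h_t,h_t)=O^*(e^{-2\alpha t})$. The computation above, with $\lambda=2\alpha$ and no terms $F_i$, gives
\[
h_t=\sum_{0<\lambda_j<2\alpha}e^{-\lambda_jt}\phi_j+O^*(e^{-2\alpha t}),\qquad\LL\phi_j=-\lambda_j\phi_j.
\]
By uniqueness of the expansion, $\alpha=\lambda_j$ for some $j$, and $\phi=\phi_j\ne0$. This proves (i). The two-sided bound holds on bounded time intervals by continuity.

\emph{The entropy.} Write $H(f_t|\mu)=\int\mu\,\Phi(h_t/\mu)$ with $\Phi(x)=(1+x)\log(1+x)-x$. We have $0\le\Phi(x)\le x^2$, and $\Phi(x)\sim x^2/2$ at $0$. Since $h_t$ is bounded, we also have $\mu\Phi(h_t/\mu)\le C(1+E)|h_t|$. By \eqref{eq:ind}, there is $\delta>0$ such that, for all $a<1/2$,
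\[
|h_t-e^{-\lambda_jt}\phi|\le C_ae^{-(\lambda_j+\delta)t}e^{-aE}+Ce^{-5\lambda_jt}\jv^{-6}.
\]
So the region $E>5\lambda_jt$ contributes $o(e^{-2\lambda_jt})$ to the entropy. Taking $a$ close to $1/2$, we also get $e^{\lambda_jt}h_t\one_{E\le5\lambda_jt}\to\phi$ in $\HH$. Point (ii) follows by dominated convergence, with a majorant that converges in $L^1$. \qed

\subsection{Proof of Theorem~\ref{th:real}}
Put $\|h\|_{(K)}=\sum_{|\alpha|\le K}\|\jv^{K-|\alpha|}\partial^\alpha(\mu^{-1/2}h)\|_{L^2}$. We use \cite[Theorem~1.1]{GS} for data independent of the space variable. It states that if $K\ge2$, if $f_0=\mu+h_0\ge0$ satisfies \eqref{eq:norm}, and if $\|h_0\|_{(K)}$ is small, then there is a unique global solution in the corresponding energy class. This solution is nonnegative and satisfies $\|h_t\|_{(K)}\le Ce^{-ct}\|h_0\|_{(K)}$.

Fix $\lambda$ with $\lambda_j<\lambda<\min(\lambda_{j+1},\frac32\lambda_j)$. Fix $R$ large with $\Lambda_R\ge2\lambda$, and write $m=m_R$ and $\Pi=\Pi_\lambda$. Take $K$ so large that Duhamel's formula holds in $L^1(m)$ for these solutions, and that Lemmas~\ref{lem:bil} and \ref{lem:int} give $\|Q(h,h)\|_m\le C\|h\|_m^{3/2}$. By compactness and uniqueness (for a smaller $K$), $h_t$ depends continuously on the datum in $L^1(m)$, locally uniformly in time.

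Let $\mathcal V$ be the range of $\Pi-\Pi_0$, and normalize $\|\phi\|_\HH=1$. Since $C_c^\infty$ is dense in $\HH$, there is a linear map $J:\mathcal V\to C_c^\infty$ with $\Pi Jx=x$. For $\|x\|_\HH\le2\delta$, the datum $\mu+Jx$ is nonnegative and satisfies \eqref{eq:norm}. Let $\mu+h^x$ be the solution, and set
\[
X_x(t)=\sup_{t'\le t}e^{\lambda_jt'}\|h^x_{t'}\|_m,\qquad\rho_x(t)=\min\big(1,(2-\delta^{-3/4}X_x(t))_+\big),
\]
\[
\Theta(x)=\delta\phi-\int_0^\infty\rho_x(t)\,S(-t)\Pi Q(h^x_t,h^x_t)\,dt.
\]
The integrand is at most $C\delta^{9/8}e^{-\lambda_jt/2}$ in $\HH$. So for small $\delta$, $\Theta$ maps the ball of radius $2\delta$ in $\mathcal V$ continuously into itself. Let $x$ be a fixed point, given by Brouwer's theorem.

As long as $X_x(t)\le\delta^{3/4}$, we have $\rho_x=1$ on $[0,t]$. Duhamel's formula then gives
\[
\Pi h^x_t=\delta e^{-\lambda_jt}\phi-\int_t^\infty\rho_x(t')\,S(t-t')\Pi Q(h^x_{t'},h^x_{t'})\,dt'.
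\]
The integral is $O(\delta^{9/8}e^{-3\lambda_jt/2})$. By Theorem~\ref{th:lin}, $\|(1-\Pi)h^x_t\|_m\le C\delta e^{-\lambda t}$ on the same time interval. Hence $X_x(t)\le C\delta<\delta^{3/4}$. By continuity these estimates hold for all $t\ge0$, and $h^x_t=\delta e^{-\lambda_jt}\phi+O(e^{-\lambda t})$ in $L^1(m)$. \qed

\end{document}
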